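\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{prp}{Proposition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Critical loci for Higgs bundles via the Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The moduli space of Higgs bundles on a curve carries a family of commuting Hamiltonian flows, which act by translation on the generic fibres of the characteristic polynomial map \cite{Hit1},\cite{Hit2}. On a singular fibre some of the flows can have fixed points. In \cite{Hit3} Hitchin determined, in rank $2$, where this happens, and showed that the fixed points of the mildest kind make up integrable systems of lower dimension. The purpose of this paper is to give a short proof of his theorem.

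To state it, let $\Sigma$ be a compact Riemann surface of genus $g\ge 2$ and $\M$ the moduli space of stable rank $2$ Higgs bundles $(V,\Phi)$ with fixed determinant and $\tr\Phi=0$. This is a holomorphic symplectic manifold of dimension $2m$, where $m=3g-3$, and the integrable system is the map $F=\tr\Phi^2/2$ to $H^0(\Sigma,K^2)$. The {\it critical locus} $\CC_d$ is the set where the derivative $DF$ has rank $m-d$. At a point of $\CC_d$ a $d$-dimensional space of Hamiltonian vector fields vanishes, and their linearizations act on a symplectic vector space of dimension $2d$. The point is {\it nondegenerate} if they act as a Cartan subalgebra, and $\CC^0_d$ denotes the set of these points.

The theorem has three parts. First, if $\Phi\ne 0$ has zero divisor $D$ of degree $d$, then $d\le 2g-2$, the point lies on $\CC_d$, and the image of $DF$ is $H^0(\Sigma,K^2(-D))$ (Proposition \ref{rank}). Secondly, a critical point is nondegenerate if and only if every zero of $\Phi$ is simple with semisimple derivative (Proposition \ref{criterion}). Thirdly, $\CC_d^0$ is a symplectic submanifold of codimension $2d$ on which $F$ induces an integrable system. Its torus fibres are the Prym varieties of the spectral curves of the $K(-D)$-twisted Higgs fields obtained by dividing $\Phi$ by its zeros (Propositions \ref{sub} and \ref{prym}). In \cite{Hit3} the spectral curve is taken to be irreducible, but we shall determine the rank and the nondegeneracy at every stable point. The topological and metric applications in that paper are not considered here.

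The original proof works with the Hamiltonian {\it functions}. It uses a hypercohomology spectral sequence, a residue formula for the symplectic form on $\ker DF$, and a second variation formula for the Hessians. The last two are compared on coadjoint orbits of truncated loop algebras to recover the linearized vector fields. The submanifold property then comes from the normal form theorem of Vey and Ito \cite{Vey},\cite{Ito}.

We work instead with the {\it flows}, which are affine linear in the pair $(\bar\partial_A,\Phi)$. At a critical point the flow is undone by an explicit gauge transformation, and so its derivative acts on the variation of $\Phi$ along $D$ simply by conjugation. Nondegeneracy is then read off from the eigenvalues of a $2\times 2$ matrix, and the submanifold property follows from the implicit function theorem. None of the four tools above is needed. We assume only the basic properties of $\M$ and, for the Prym varieties, the spectral correspondence for a smooth curve.

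Several of the ingredients are known. The formula for the flows is standard, see \cite{Bar},\cite{BKV}. The duality between $DF$ and the infinitesimal action on the fibres is used in any rank by de Cataldo, Heinloth and Migliorini \cite{dCHM}. The rank of $DF$ is also treated, by hypercohomology, by He, Horn and Li \cite{HHL}, and the singular fibres are described in \cite{Got},\cite{Horn}. From \cite{Hit3} we keep the Dolbeault representatives for the critical Hamiltonians and the choice of a nilpotent one at a degenerate point. The closest precedent for the method is the work of Izosimov \cite{Izo} on matrix polynomials. He proves nondegeneracy for nodal spectral curves by finding the eigenvalues of linearized Lax flows, which he expresses as residues. What is added here is the gauge transformation argument of Section \ref{linear}, and the direct route it gives to the theorem.

\section{A polynomial example}\label{example}

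The mechanism can be seen in the Lax equation
$$\frac{d}{dt}\Phi(z)=\frac{1}{z}[\Phi(z),\Phi(0)]$$
for a polynomial $\Phi(z)$ with values in $\lie{sl}(2,\C)$. A polynomial $\Phi(z)=z\phi(z)$ is a stationary point, and a first order variation $\dot\Phi(z)$ about it satisfies $d\dot\Phi(z)/dt=[\phi(z),\dot\Phi(0)]$. Putting $z=0$, we find that the single matrix $\dot\Phi(0)$ evolves on its own, through conjugation by $\exp t\phi(0)$. We shall find the same behaviour at each zero of a Higgs field.

What matters is therefore the operator $\ad a$ for a nonzero $a\in\lie{sl}(2,\C)$. Its kernel is $\C a$ and its image is the plane $a^{\perp}=\{u:\tr au=0\}$. If $\tr a^2=0$ then $a$ and $\ad a$ are nilpotent. Otherwise $a$ is semisimple with eigenvalues $\pm\lambda\ne 0$, and $\ad a$ has eigenvalues $\pm2\lambda$ on $a^{\perp}$.

\section{The flows on the moduli space}

\subsection{The Hamiltonian vector fields}

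We use the following standard description of $\M$ \cite{Hit1},\cite{Nit}. Fix a $C^\infty$ rank $2$ bundle $V$ and a holomorphic structure $\Lambda$ on its determinant, and write $\lie{g}=\End_0V$. A point of $\M$ is a stable pair $(\bar\partial_A,\Phi)$, where $\bar\partial_A$ induces $\Lambda$ and $\Phi\in\Omega^0(\lie{g}\otimes K)$ satisfies $\bar\partial_A\Phi=0$. Pairs are taken modulo conjugation by gauge transformations of determinant $1$. Stability means that each $\Phi$-invariant holomorphic line subbundle $L$ has $\deg L<\deg V/L$. It implies that no nonzero holomorphic section of $\lie{g}$ commutes with $\Phi$. Locally on $\M$ the Higgs bundles fit into a holomorphic family.

The tangent space $T$ at a point consists of the pairs $(\dot A,\dot\Phi)\in\Omega^{01}(\lie{g})\oplus\Omega^0(\lie{g}\otimes K)$ with
\begin{equation}
\bar\partial_A\dot\Phi=[\Phi,\dot A],
\label{tangent}
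\end{equation}
modulo those of the form $(\bar\partial_A\psi,[\Phi,\psi])$ for $\psi\in\Omega^0(\lie{g})$. The symplectic form and the derivative of $F$ are
$$\omega((\dot A_1,\dot\Phi_1),(\dot A_2,\dot\Phi_2))=\int_\Sigma\tr(\dot A_1\dot\Phi_2-\dot A_2\dot\Phi_1),\qquad DF(\dot A,\dot\Phi)=\tr\Phi\dot\Phi.$$

By Serre duality the linear functions on $H^0(\Sigma,K^2)$ are the classes $[\beta]\in H^1(\Sigma,K^{-1})$, and these give the Hamiltonians $f_\beta=\frac12\int_\Sigma\beta\tr\Phi^2$. Since
$$df_\beta(\dot A,\dot\Phi)=\int_\Sigma\beta\tr\Phi\dot\Phi=\omega((\beta\Phi,0),(\dot A,\dot\Phi)),$$
the Hamiltonian vector field is $X_\beta=(\beta\Phi,0)$. Its flow is
\begin{equation}
(\bar\partial_A,\Phi)\mapsto(\bar\partial_A+t\beta\Phi,\Phi).
\label{flow}
\end{equation}
Indeed this map is gauge-equivariant, keeps $\Phi$ holomorphic, and leaves unchanged the set of invariant holomorphic subbundles, so it is well-defined on $\M$. It preserves $F$, and hence the $f_\beta$ Poisson commute.

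\subsection{The critical locus}

Take a point of $\M$ with $\Phi\ne0$. Let $D\ge 0$ be the zero divisor of $\Phi$ and $s$ the section of $\mathcal{O}(D)$ which defines it. Then $\Phi=s\phi$, where $\phi$ is a nowhere vanishing holomorphic section of $\lie{g}\otimes K(-D)$.

We can solve a $\bar\partial$-equation on discs around the points of $D$ and cut off the solution. So we may, and always shall, {\it choose the representatives $\beta$ and $\dot A$ to vanish in a neighbourhood of $D$}. By (\ref{tangent}), $\dot\Phi$ is then holomorphic near $D$.

\begin{prp}\label{rank}
Suppose $\Phi\neq 0$ has zero divisor $D$ of degree $d$. Then $d\le 2g-2$, the image of $DF$ is $H^0(\Sigma,K^2(-D))$, and this has codimension $d$ in $H^0(\Sigma,K^2)$.
\end{prp}
\begin{prf}
The function $f_\beta$ is critical when $X_\beta=0$, that is, when $\beta\Phi=\bar\partial_A\psi$ for some $\psi$ commuting with $\Phi$. Such a $\psi$ commutes with $\phi$, so $\psi=\alpha\phi$ for a smooth section $\alpha$ of $K^{-1}(D)$. As $\phi$ is holomorphic, the condition becomes
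\begin{equation}
s\beta=\bar\partial\alpha.
\label{crit}
\end{equation}
Thus the critical Hamiltonians form the kernel of $s:H^1(\Sigma,K^{-1})\to H^1(\Sigma,K^{-1}(D))$. The image of $DF$ is the annihilator of this kernel, which by Serre duality is $H^0(\Sigma,K^2(-D))$.

A holomorphic section $\alpha$ of $K^{-1}(D)$ would give a holomorphic $\alpha\phi$ commuting with $\Phi$, so by stability $H^0(\Sigma,K^{-1}(D))=0$. Hence the sequence
\begin{equation}
0\to H^0(D,K^{-1}(D))\to H^1(\Sigma,K^{-1})\stackrel{s}\to H^1(\Sigma,K^{-1}(D))
\label{seq}
\end{equation}
is exact, and the kernel has dimension $d$.

Finally, if $\tr\phi^2\not\equiv0$ then it is a nonzero section of $K^2(-2D)$, so $d\le 2g-2$. If $\tr\phi^2\equiv 0$ then $L=\ker\phi$ is an invariant line subbundle and $\phi$ gives an isomorphism $V/L\cong LK(-D)$. Stability then gives $d<2g-2$.
\end{prf}

In (\ref{crit}) the section $\alpha$ is holomorphic near $D$, and the first map in (\ref{seq}) takes $\alpha|_D$ to $[\beta]$. The critical Hamiltonians are therefore parametrized by $\alpha|_D\in H^0(D,K^{-1}(D))$. Here and below, restriction to $D$ at a point of multiplicity $k$ means reduction modulo $z^k$, for a local coordinate $z$ centred there.

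\subsection{The linearized flow}\label{linear}

At a point of $\CC_d$ let $E\subset T$ be the span of all the $X_\beta$. Its symplectic orthogonal is $E^\perp=\ker DF$, which contains $E$. The two spaces have dimensions $m-d$ and $m+d$, so $E^\perp/E$ is symplectic of dimension $2d$. If $X_\beta$ vanishes at the point, then the derivative of its flow is a one-parameter group of symplectic transformations of $T$ preserving $E$. We describe next its action on $E^\perp/E$.

Suppose again that $\Phi\ne0$. Let $P\subset\lie{g}\otimes K$ be the rank $2$ holomorphic subbundle orthogonal to $\phi$, and put $N=H^0(D,P)$, a vector space of dimension $2d$. Define
$$r:T\to H^0(D,\lie{g}\otimes K),\qquad r(\dot A,\dot\Phi)=\dot\Phi|_D.$$
This is well-defined: two of our representatives differ by $(\bar\partial_A\psi,[\Phi,\psi])$ with $\psi$ holomorphic near $D$, and then $[\Phi,\psi]$ is divisible by $s$.

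\begin{prp}\label{action}
The map $r$ induces an isomorphism $E^\perp/E\cong N$. The linearization of the critical vector field $X_\beta$, where $s\beta=\bar\partial\alpha$, acts on $N$ as $u\mapsto[\alpha\phi,u]$.
\end{prp}
\begin{prf}
A tangent vector lies in $E^\perp$ when $\tr\Phi\dot\Phi=0$, which says that $\dot\Phi$ is a section of $P$. So $r$ maps $E^\perp$ to $N$, and it annihilates each $X_\beta=(\beta\Phi,0)$.

Given $u\in N$, extend it to a smooth section $\dot\Phi$ of $P$ which is holomorphic near $D$. Then $\bar\partial_A\dot\Phi$ takes values in $P$ and vanishes near $D$. Away from $D$ the bundle map $\ad\Phi:\lie{g}\to P$ is surjective, so we can solve (\ref{tangent}) with $\dot A$ vanishing near $D$. Thus $r:E^\perp/E\to N$ is surjective, and both spaces have dimension $2d$.

Now consider the gauge transformation
$$\gamma_t=\exp(t\alpha\phi).$$
It commutes with $\Phi$, and $(\bar\partial_A\gamma_t)\gamma_t^{-1}=t(\bar\partial\alpha)\phi=t\beta\Phi$ by (\ref{crit}). It therefore takes $(\bar\partial_A+t\beta\Phi,\Phi)$ back to $(\bar\partial_A,\Phi)$. Apply to {\it all} pairs the map (\ref{flow}) followed by this one gauge transformation. The composite still induces the time $t$ flow on $\M$, but it now fixes our pair. It is affine, with linear part
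$$(\dot A,\dot\Phi)\mapsto\bigl(\gamma_t(\dot A+t\beta\dot\Phi)\gamma_t^{-1},\ \gamma_t\dot\Phi\gamma_t^{-1}\bigr).$$
The first component again vanishes near $D$. So $u=r(\dot A,\dot\Phi)$ is sent to $\gamma_tu\gamma_t^{-1}$, and we differentiate at $t=0$.
\end{prf}

\subsection{Nondegeneracy}

The linearizations of the vector fields $X_\beta$ which vanish at a point of $\CC_d$ form a commutative subalgebra $\lie{h}$ of $\lie{sp}(E^\perp/E)\cong\lie{sp}(2d,\C)$.

\begin{definition}
A critical point is nondegenerate if $\lie{h}$ is a Cartan subalgebra, or equivalently if $\lie{h}$ has dimension $d$ and consists of semisimple elements.
\end{definition}

\begin{prp}\label{criterion}
A critical point $(V,\Phi)\in\M$ is nondegenerate if and only if every zero of $\Phi$ is simple and the derivative of $\Phi$ there is semisimple.
\end{prp}
\begin{prf}
If $\Phi\equiv0$, then by (\ref{flow}) the linearized flows are $(\dot A,\dot\Phi)\mapsto(\dot A+t\beta\dot\Phi,\dot\Phi)$. These are unipotent, so the point is degenerate. Assume then that $\Phi\ne0$. By Proposition \ref{action}, $\lie{h}$ consists of the operators $\ad(\alpha\phi)$ on $N$, for $\alpha$ in the $d$-dimensional space $H^0(D,K^{-1}(D))$.

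Suppose $D=x_1+\dots+x_d$ with the $x_i$ distinct, and that each $\phi(x_i)$, which is the derivative of $\Phi$ at $x_i$, is semisimple. The eigenvalues $\pm\lambda_i$ of $\alpha\phi$ at the points $x_i$ can be prescribed arbitrarily by the choice of $\alpha$. The operator $\ad(\alpha\phi)$ acts on the summand $P_{x_i}$ of $N$ semisimply, with eigenvalues $\pm2\lambda_i$. So $\lie{h}$ is a Cartan subalgebra.

Otherwise there is a point $x$ of multiplicity $k$ in $D$ for which either $k>1$ or $\phi(x)$ is nilpotent. Take $\alpha=z^{k-1}$ in a local trivialization at $x$, and $\alpha=0$ at the other points of $D$. This nonzero element acts as $z^{k-1}\ad\phi(x)$ modulo $z^k$, which in both cases is nilpotent. If this operator is zero then $\dim\lie{h}<d$, and if not then it is not semisimple. Either way the point is degenerate.
\end{prf}

\begin{rmk}
Since $q=\tr\Phi^2/2=s^2\tr\phi^2/2$, the criterion says that $q$ vanishes to order exactly two at each zero of $\Phi$. This is automatic if the spectral curve has only nodes, but it places no restriction on the zeros of $q$ outside $D$.
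\end{rmk}

\subsection{The subsystem on $\CC_d^0$}

The map $r$ also shows that the equations which make a zero of $\Phi$ persist are independent.

\begin{prp}\label{sub}
The set $\CC_d^0$ is a complex symplectic submanifold of $\M$ of codimension $2d$. The derivative of the restriction of $F$ to $\CC_d^0$ has image $H^0(\Sigma,K^2(-D))$, so it has constant rank $m-d$, and the fibres of the restriction are Lagrangian in $\CC_d^0$.
\end{prp}
\begin{prf}
Let $p_0\in\CC_d^0$ have $D=x_1+\dots+x_d$. Take a holomorphic family of Higgs bundles parametrized by the points $p$ near $p_0$, and trivialize it on a coordinate disc around each $x_i$. The Higgs field there is $\Phi_i(p,z)dz$, where $\Phi_i(p_0,z)=z\phi_i+O(z^2)$ and $\tr\phi_i^2\ne0$. In these trivializations $\dot A=0$, so $r=(r_1,\dots,r_d)$ is given by the derivatives of the $\Phi_i(p,0)$ with respect to $p$.

By the implicit function theorem, the equation $\tr(\phi_i\Phi_i(p,z))=0$ has a unique small solution $z=z_i(p)$. Put
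$$G_i(p)=\Phi_i(p,z_i(p))\in\phi_i^\perp,\qquad G(p)=(G_1(p),\dots,G_d(p))\in N.$$
For $p$ near $p_0$ the Higgs field can vanish only at the points $z_i(p)$, and if it does, the zero is simple with semisimple derivative. So by Propositions \ref{rank} and \ref{criterion}, $\CC_d^0$ coincides near $p_0$ with $G^{-1}(0)$.

At $p_0$ we have $DG_i=r_i+\phi_i\,dz_i$, which is the orthogonal projection of $r_i$ to $\phi_i^\perp$. Thus $DG=r$ on $E^\perp$, and by Proposition \ref{action} this maps $E^\perp$ onto $N$ with kernel $E$. Hence $G^{-1}(0)$ is a submanifold of codimension $2d$, and its tangent space $W=\ker DG$ satisfies
$$W\cap E^\perp=E,\qquad W+E^\perp=T.$$
The first equation gives $W^\perp\subset E^\perp$ and hence $W\cap W^\perp\subset E$. The second gives $W^\perp\cap E=0$. So $W$ is symplectic. The same equations show that $DF(W)=DF(T)$ and that the kernel of $DF$ on $W$ is $E$, which is isotropic and has half the dimension of $W$.
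\end{prf}

It remains to identify the tori. Let $\B_d$ be the set of quadratic differentials $q$ which are not squares of holomorphic $1$-forms, have $d$ double zeros, and have all their other zeros simple. For $q\in\B_d$ let $D$ be the sum of the $d$ double zeros and $s$ the corresponding section. The equation $y^2=q/s^2$ defines a smooth connected curve $\tilde S$ in the total space of $K(-D)$, with a double covering $\pi:\tilde S\to\Sigma$. By its Prym variety we mean the kernel of the norm map $\Nm:\Pic^0(\tilde S)\to\Pic^0(\Sigma)$.

We quote two standard results. The first is the spectral correspondence \cite[Proposition 3.6]{BNR}. It says that $L\mapsto(\pi_*L,\pi_*y)$ is a bijection from $\Pic(\tilde S)$ to the isomorphism classes of rank $2$ pairs $(V,\phi)$ with $\phi\in H^0(\Sigma,\End_0V\otimes K(-D))$ and $\tr\phi^2/2=q/s^2$. The second is that $F$ is proper on the moduli space of semistable Higgs bundles \cite{Hit1},\cite{Nit}.

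\begin{prp}\label{prym}
The set $\B_d$ is a submanifold of $H^0(\Sigma,K^2)$ of dimension $m-d$, and $\CC_d\cap F^{-1}(\B_d)$ is an open subset of $\CC_d^0$. The map $F$ restricts to a proper submersion of this subset onto $\B_d$, and the fibre over $q$ is isomorphic to the Prym variety of $\tilde S\to\Sigma$.
\end{prp}
\begin{prf}
Any Higgs bundle with $F=q\in\B_d$ is stable, because an invariant line subbundle would give a square root of $q$. Twice the zero divisor of $\Phi$ is contained in the divisor of $q$, so the zero divisor is contained in $D$. The point therefore lies on some $\CC_e$ with $e\le d$, and $e=d$ exactly when $\Phi=s\phi$ with $\phi$ holomorphic. In that case $\tr\phi^2/2=q/s^2$ is nonzero at each point of $D$, so the point is in $\CC^0_d$.

We have $\det\pi_*L=\Nm(L)\otimes\det\pi_*\mathcal{O}=\Nm(L)\otimes K^{-1}(D)$. So the spectral correspondence identifies the fibre over $q$ with
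$$\{L\in\Pic(\tilde S):\Nm(L)\cong\Lambda\otimes K(-D)\}.$$
As $\Nm$ is surjective, this is a translate of the Prym variety. The correspondence is holomorphic in $L$, and a holomorphic bijection of complex manifolds is an isomorphism.

Near $q_0\in\B_d$, write $q=h_i(z)dz^2$ on a disc around each double zero $x_i$ of $q_0$, and let $w_i$ be the unique nearby zero of $h_i'$. Then $\B_d$ is given locally by the $d$ equations $h_i(w_i)=0$, whose derivatives at $q_0$ are $\dot q\mapsto\dot q(x_i)$. Their common kernel is $H^0(\Sigma,K^2(-D))$, which has codimension $d$ by Proposition \ref{rank} applied to a point of the fibre. So $\B_d$ is a submanifold with this tangent space.

A point of $\CC_d^0$ near the fibre over $q_0$ has a quadratic differential close to $q_0$ with $d$ double zeros, and this lies in $\B_d$. So our subset is open in $\CC_d^0$, and $F$ is a submersion from it to $\B_d$ by Proposition \ref{sub}. The subset is also closed in $F^{-1}(\B_d)$, being the locus where $DF$ has rank at most $m-d$, and this gives properness.
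\end{prf}

This completes the proof of the theorem.

\begin{rmk}
The Prym varieties are dense in the part of $\CC_d^0$ where $q$ is not a square. To see this, note that the number of distinct zeros of $q$ is lower semicontinuous and bounded, hence locally constant on a dense open subset of $\CC_d^0$. On that subset the zeros move holomorphically and keep their multiplicities. Suppose there is a multiple zero $x\notin D$. Differentiating $q(x)=0$ and using Proposition \ref{sub}, we see that every section of $K^2(-D)$ vanishes at $x$. By Riemann--Roch $K^{-1}(D+x)$ then has a nonzero section. But $2(D+x)$ is contained in the divisor of $q$, so $\deg(D+x)\le 2g-2$. Hence $D+x$ is a canonical divisor and $q$ is a square.
\end{rmk}

\end{document}
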